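\documentclass[11pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\hE}{\widehat E}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ga}{\gamma}
\newcommand{\vp}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\sk}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{A universal lower bound on the excess charge of M\"uller atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}
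\maketitle

\begin{abstract}
We consider M\"uller's functional for an atom of nuclear charge $Z$,
\[
\cE(\ga)=\Tr\Big(-\frac12\Delta-\frac{Z}{|x|}\Big)\ga
+\frac12\iint\frac{\rho_\ga(x)\rho_\ga(y)-|\ga^{1/2}(x,y)|^2}{|x-y|}\,dx\,dy,
\]
on operators $0\le\ga\le1$ with prescribed trace $N$. It is known that a minimizer can exist only if $N\le Z+C$, with $C$ independent of $Z$. We prove the matching lower bound. There is a universal $c>0$ such that for all $Z\ge1$ and $N\le Z+c$ a minimizer exists, and its chemical potential lies at least $c$ below the threshold $-\frac18$. Thus the excess charge and the electron affinity are of order one, and the ionization energy is bounded below, uniformly in $Z$. The proof rests on a Liouville type theorem for solutions that are positive as operators, in a form that is stable as $Z\to\infty$. We also show that minimizers are unique and have trivial kernel, for atoms and for molecules.
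\end{abstract}

\section{Introduction}\label{sec:intro}

In the theory of M\"uller \cite{Mu} the electrons of an atom or a molecule have the energy
\begin{equation}\label{eq:E}
\cE(\ga)=\Tr\big(-\tfrac12\Delta-V\big)\ga+D(\rho_\ga)-X(\ga^{1/2}),
\qquad V(x)=\sum_{j=1}^K\frac{Z_j}{|x-R_j|}.
\end{equation}
Here $\ga$ is a \emph{density matrix}, that is, an operator on $L^2(\R^3)$ with $0\le\ga\le1$ and $\Tr(1-\Delta)\ga<\infty$. Its density is $\rho_\ga(x)=\ga(x,x)$, the total nuclear charge is $Z=\sum Z_j$ with $Z_j>0$, and
\[
D(f)=\frac12\iint\frac{\overline{f(x)}f(y)}{|x-y|}\,dx\,dy,\qquad
X(T)=\frac12\iint\frac{|T(x,y)|^2}{|x-y|}\,dx\,dy.
\]
For a prescribed real number $N>0$ one looks for minimizers of
\begin{equation}\label{eq:min}
E(N)=\inf\{\cE(\ga):\Tr\ga=N\}.
\end{equation}
Free electrons have energy $-N/8$ in this model, so the binding energy is measured by $\hE(N)=E(N)+N/8$. Let $N_c$ be the supremum of those $N$ for which \eqref{eq:min} has a minimizer. The ionization problem asks how the excess charge $N_c-Z$, and the energy needed to add or to remove an electron, behave for large $Z$.

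Frank, Lieb, Seiringer and Siedentop \cite{FLSS} proved that $N_c\ge Z$. The first of their open problems asks for upper and lower bounds on $N_c$, and in particular whether $N_c>Z$. The upper bound $N_c\le Z+C$ for atoms, with a universal $C$, is due to Frank, Nam and Van Den Bosch \cite{FNV,FNV2}. Nothing comparable has been available from below.

It is instructive to recall how lower bounds are obtained when the unknown is a function. For systems of Schr\"odinger equations with prescribed $L^2$-norms, Bartsch and Jeanjean \cite{BJ} pass to a weak limit, which may have lost mass but still solves the equations. If a Lagrange multiplier had reached the essential spectrum, the corresponding component would be a nonnegative superharmonic function in $L^2$. A Liouville theorem, taken from \cite{Ik}, excludes this. The multipliers therefore have a strict sign, and no mass is lost. An earlier argument of this kind is the proof by Benguria, Brezis and Lieb \cite{BBL} that $N_c>Z$ in Thomas--Fermi--von Weizs\"acker theory. For that model the large $Z$ limit was analyzed by Solovej \cite{So1}.

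In this paper we carry the scheme of \cite{BJ} over to \eqref{eq:min} and make it uniform in $Z$. The unknown $\ga^{1/2}$ is positive as an operator, but its kernel need not be a positive function. Moreover the Pauli constraint $\ga\le1$ produces a second, operator valued multiplier, whose rank and norm are not controlled as $Z\to\infty$. The scalar arguments do not apply in this situation.

Further results on \eqref{eq:E} concern upper bounds on the excess charge for molecules and for related functionals \cite{Go,Ke}, and the asymptotics of the eigenvalues of minimizers \cite{FMNS}. For the ionization conjecture in Hartree--Fock theory see \cite{So2}. For the many-body Schr\"odinger operator, a uniform upper bound on the excess charge and two-sided bounds on the ionization energy of neutral atoms are given in the recent preprint \cite{OA}. As far as we know, Theorem~\ref{th:main} below is the first positive lower bound on the excess charge in M\"uller theory that is uniform in $Z$, and likewise for the electron affinity and the ionization energy.

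We formulate our results in Section~\ref{sec:results} and collect some tools in Section~\ref{sec:pre}. The two theorems are proved in Sections~\ref{sec:unique} and \ref{sec:main}.

\section{Statement of Results}\label{sec:results}

Our first result holds for arbitrary nuclei. It provides the structure on which the second one is built.

\begin{thm}\label{th:unique}
Suppose that \eqref{eq:min} has a minimizer $\ga$. Then $\ga$ is the only minimizer, $\ker\ga=\{0\}$, and $\rho_\ga>0$ almost everywhere. Moreover $E$ is differentiable at $N$.
\end{thm}

It was shown in \cite{FLSS} that all minimizers have the same density, and that $\ker\ga$ consists of the functions supported where this density vanishes. Uniqueness of $\ga$ and positivity of $\rho_\ga$ were conjectured there. We write $\mu(N)=E'(N)$ for the chemical potential.

Our main result deals with atoms, $V(x)=Z/|x|$.

\begin{thm}\label{th:main}
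There are universal constants $c,C>0$ such that the following holds for every $Z\ge1$.
\begin{itemize}
\item[a)] Problem \eqref{eq:min} has a minimizer for every $0<N\le Z+c$. Consequently
\[
c\le N_c-Z\le C.
\]
\item[b)] $\mu(N)\le-\frac18-c$ for $0<N\le Z+c$, and $\mu(N)\ge-C$ for $Z\le N\le Z+c$.
\end{itemize}
\end{thm}

The upper bound in a) is the theorem of \cite{FNV}. For the ionization energy and the electron affinity we deduce:

\begin{cor}\label{cor:main}
There are universal constants $c,C>0$ such that for every $Z\ge1$
\[
\hE(Z-1)-\hE(Z)\ge c\qquad\text{and}\qquad c\le\hE(Z)-\hE(Z+1)\le C.
\]
\end{cor}

In particular there is no sequence of M\"uller atoms that behaves like the noble gases, in the sense that the electron affinity tends to zero.

Let us describe the proof of Theorem~\ref{th:main}. If mass is lost, then the multiplier equals $-\frac18$. We shall prove the Liouville type statement that there is no sequence of minimizers with $N-Z\downarrow0$ and $\mu\uparrow-\frac18$, whatever the behavior of $Z$.

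The Euler--Lagrange equation can be written as $\cL\ga^{1/2}=0$, where $\cL$ is a two-body operator whose resolvent preserves the cone of positive operators. A direct lower bound for $\ga^{1/2}$ at infinity is obstructed by the Pauli multiplier, which enters as a source of the wrong sign. We therefore argue by duality. We solve a slightly more repulsive equation with a positive source at a large distance $R$, and obtain a positive operator $\Om$. Because $\ga^{1/2}$ decays, $\Om$ is almost orthogonal to the Pauli multiplier and to $\ga^{1/2}$ (Lemma~\ref{lem:Omega}). So $\Om$ almost solves a local equation, and it is small near the atom compared with its size at distance $R$.

We then consider the radius at which $\Om$ is largest relative to a fixed power. If this radius tends to infinity, a blow-down contradicts a scalar Liouville property (Lemma~\ref{lem:far}). If it stays bounded, we contradict unique continuation (Lemma~\ref{lem:near}). In the core of the atom, where no uniform estimates hold, we use only the inequality $\cL\ge0$.

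\begin{remark}
a) The constant $c$ comes from a compactness argument and is not explicit. We do not claim that $N_c\ge Z+1$.

b) Following \cite{FNV} we ignore spin. With two spin states, the spin average of a minimizer is a minimizer of the form $\ga_0\otimes1$, see \cite{FLSS}, and $\ga_0$ minimizes \eqref{eq:E} with $2D$ in place of $D$. This factor plays no role in Section~\ref{sec:unique}, so the spin-summed minimizer is unique. Theorem~\ref{th:main} is stated without spin because the estimates quoted in Lemma~\ref{lem:FNV} are.
\end{remark}

\section{Preliminary results}\label{sec:pre}

We identify Hilbert--Schmidt operators with their kernels in $L^2(\R^6)$ and write $\sk ST=\Tr S^*T$. The operator, trace and Hilbert--Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$, and $|\cdot|_p$ is the norm of $L^p(\R^3)$. Let $\cH$ be the real space of self-adjoint operators with kernel in $H^1(\R^6)$. The inequality $T\ge0$ is always meant in the operator sense. Functions on $\R^3$ act by multiplication, and $\one_r$ is the indicator function of $\{|x|<r\}$.

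For a function $J$ on $\R^6$ we denote by $J\circ T$ the operator with kernel $J(x,y)T(x,y)$. We put $W(x,y)=|x-y|^{-1}$. By Hardy's inequality $T\mapsto W\circ T$ is bounded from $H^1(\R^6)$ to $L^2(\R^6)$. We call $J$ \emph{positive definite} if $|J|\le CW$ and $\iint\overline{f(x)}J(x,y)f(y)\ge0$ for all $f\in L^{6/5}(\R^3)$.

The following facts are proved in \cite{FLSS}.
\begin{itemize}
\item[(F1)] $\cE$ is convex. Hence $E$ and $\hE$ are convex on $[0,\infty)$.
\item[(F2)] $\hE(N)=\min\{\cE(\ga)+\frac18\Tr\ga:\Tr\ga\le N\}$, and the minimum is attained. In particular $\hE$ is nonincreasing.
\item[(F3)] Problem \eqref{eq:min} has a minimizer if $N\le Z$.
\end{itemize}
By (F1), a minimizer of \eqref{eq:min} minimizes $\cE-\mu\Tr$ among all density matrices, for every subgradient $\mu$ of $E$ at $N$. Conversely, a minimizer of $\cE-\mu\Tr$ solves \eqref{eq:min} with $N$ equal to its trace.

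The first lemma is the Beurling--Deny criterion for the cone of positive operators. Perron--Frobenius arguments in such cones go back to Gross \cite{Gr} and Faris \cite{Fa}; see also Lieb \cite{Li}.

\begin{lem}\label{lem:cone}
Let $J$ be positive definite, and let $A$ be self-adjoint and bounded below with form domain $H^1(\R^3)$. Let $\cM T=AT+TA-J\circ T$ be defined through its form $\mathfrak m$ on $\cH$.
\begin{itemize}
\item[a)] If $S,T\in\cH$ and $S,T\ge0$, then $\sk S{J\circ T}\ge0$.
\item[b)] If $T\in\cH$, then $T_\pm\in\cH$ and $\mathfrak m(T_+,T_-)\le0$.
\item[c)] If $s>-\inf\operatorname{spec}\cM$ and $F\ge0$, then $(\cM+s)^{-1}F\ge0$.
\end{itemize}
\end{lem}

\begin{proof}
For rank one operators $S=u\otimes\bar u$ and $T=v\otimes\bar v$, a) is the definition with $f=u\bar v$. The general case follows from the eigenfunction expansions, which converge in $H^1(\R^6)$.

The $H^1$-norm of $T$ and the quantity $\Tr TAT$ depend only on $T^2=T_+^2+T_-^2$. Hence $T_\pm\in\cH$ and $\mathfrak m(T_+,T_-)=-\sk{T_+}{J\circ T_-}\le0$. Finally, if $(\cM+s)T=F\ge0$, then
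\[
0\le\sk{T_-}F\le-\mathfrak m(T_-,T_-)-s\|T_-\|_2^2,
\]
which forces $T_-=0$.
\end{proof}

We shall also use two forms of the Cauchy--Schwarz inequality. Let $\Om\ge0$ and $B$ be Hilbert--Schmidt operators, and let $a,b$ be bounded real functions. Writing $\Om=\Om^{1/2}\Om^{1/2}$ we obtain
\begin{equation}\label{eq:CS}
\|a\Om b\|_2^2\le\|a\Om a\|_2\,\|b\Om b\|_2,\qquad
\|B\Om a\|_2\le\|B\Om^{1/2}\|_2\,\|a\Om a\|^{1/2}.
\end{equation}
Moreover $a\mapsto\|a\Om a\|_2^{1/2}$ is a seminorm, since it is the Schatten $4$-norm of $\Om^{1/2}a$.

The next lemma is the Euler--Lagrange equation of \cite{FLSS}, with the Pauli multiplier moved into the one-body operator. We give the proof because we need it with prescribed $\mu$.

\begin{lem}\label{lem:EL}
Let $\ga\ne0$ minimize $\cE-\mu\Tr$, and put $\Phi=\ga^{1/2}$ and $\vp=V-\rho_\ga*|x|^{-1}$. There is a finite rank operator $Y\ge0$ with $Y\Phi=\Phi Y=Y$ such that $\cL\Phi=0$, where
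\begin{equation}\label{eq:L}
\cL T=AT+TA-W\circ T,\qquad A=-\tfrac12\Delta-\vp-\mu+Y.
\end{equation}
\end{lem}

\begin{proof}
For $T\in\cH$ set
\[
\cG(T)=\Tr T(-\tfrac12\Delta-V-\mu)T+D(\rho_{T^2})-X(T).
\]
Lemma~\ref{lem:cone}~a) gives $X(T)\le X(|T|)$. Hence $\Phi$ minimizes the $C^1$ functional $\cG$ on $\{T\in\cH:\|T\|\le1\}$.

Let $P$ be the projection onto $\ker(1-\Phi)$, a finite dimensional subspace of $H^1$. There is $\theta>0$ with $\Phi\le1-\theta(1-P)$. If $S\in\cH$ and $PSP\le0$, then for unit vectors $u$ and $t>0$
\[
\sk u{(\Phi+tS)u}\le1-\theta|(1-P)u|_2^2+3t\|S\|\,|(1-P)u|_2\le1+Ct^2.
\]
So $(\Phi+tS)/(1+Ct^2)$ is admissible for small $t$, and $\cG'(\Phi)S\ge0$.

Applied to $\pm(S-PSP)$, this shows that $\cG'(\Phi)S$ depends only on $PSP$. Thus $\cG'(\Phi)S=-2\Tr YS$ with $Y=PYP\ge0$. Since $2Y=Y\Phi+\Phi Y$, this is the equation $\cL\Phi=0$.
\end{proof}

We denote the form of $\cL$ by $q$. Far from the nuclei $\cL$ is modeled on
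\[
\cL_0=-\tfrac12\Delta_x-\tfrac12\Delta_y-\frac1{|x-y|}+\frac14
=-\tfrac14\Delta_\xi-\Delta_z-\frac1{|z|}+\frac14,
\]
where $\xi=(x+y)/2$ and $z=x-y$. Let $q_0$ be its form. The operator $-\Delta_z-|z|^{-1}$ has the ground state $\psi(z)=(8\pi)^{-1/2}e^{-|z|/2}$ with energy $-\frac14$, and the rest of its spectrum lies in $[-\frac1{16},\infty)$. The Fourier transform of $\psi$ is positive.

\begin{lem}\label{lem:free}
For $T\in H^1(\R^6)$ write $T=w(\xi)\psi(z)+T^\perp$ with $w=\int\psi\,T\,dz$. Then
\[
|\nabla w|_2^2+\|T^\perp\|_2^2+\|T\|^2\le Cq_0(T),\qquad
\|T\|_{H^1}^2\le C\big(q_0(T)+\|T\|_2^2\big).
\]
\end{lem}

\begin{proof}
We have $q_0(T)\ge\frac14|\nabla w|_2^2+\frac3{16}\|T^\perp\|_2^2$. By the Schur test and the Sobolev inequality, the operator with kernel $w(\xi)\psi(z)$ has norm at most $C|w|_6|\psi|_{6/5}\le C|\nabla w|_2$. The last estimate follows from Hardy's inequality.
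\end{proof}

For $k=0$, the estimate in the next proof is the Kelvin transform of the bound $w\ge c/|x|$ for superharmonic functions, which underlies the Liouville theorem used in \cite{BJ,Ik}.

\begin{lem}\label{lem:Liou}
Let $k\ge0$, and let $0\le w\in H^1_{loc}(\R^3\setminus\{0\})$ satisfy $-\Delta w+k^2w\ge0$ in $\R^3\setminus\{0\}$. If $\int_{|\xi|<s}w^2=o(s^3)$ as $s\to0$, then $w=0$.
\end{lem}

\begin{proof}
We may assume $k>0$. Let $\bar w(t)$ be the mean of $w$ over $|\xi|=t$. The function $f(t)=t\bar w(t)$ is continuous and nonnegative, and $f''\le k^2f$. Suppose $f(t_0)>0$. The maximum principle on $(\tau,t_0)$ gives
\[
f(t)\ge f(t_0)\frac{\sinh k(t-\tau)}{\sinh k(t_0-\tau)}.
\]
Letting $\tau\to0$ we find $\bar w\ge c>0$ on $(0,t_0)$, contrary to the hypothesis.
\end{proof}

Finally we need a priori bounds for atoms. We write $m(r)=\int_{|x|>r}\rho_\ga$.

\begin{lem}\label{lem:FNV}
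Let $\ga$ be a minimizer for an atom with $N\ge Z\ge1$. For every $r>0$ there is a constant $C_r$, depending only on $r$, such that $m(r)\le C_r$. There is a universal $b>0$ such that $m(b)\ge\frac12$.
\end{lem}

\begin{proof}
The following statements are proved in \cite{FNV}, where the kinetic energy is $-\Delta$; a dilation converts this to our units. First, $N\le Z+C$ and $\int\rho_\ga^{5/3}\le C(Z^{7/3}+1)$. Secondly, let $r_\kappa$ be the largest radius with $m(r_\kappa)=\kappa$. Then there are universal $B,\eps>0$ such that for all $\kappa\ge C$
\[
\limsup_{N\ge Z\to\infty}\big|r_\kappa-B\kappa^{-1/3}\big|\le C\kappa^{-1/3-\eps}.
\]
Hence for every large $\kappa$ there is $Z_\kappa$ such that $\frac12B\kappa^{-1/3}\le r_\kappa\le2B\kappa^{-1/3}$ whenever $Z\ge Z_\kappa$.

Given $r$, choose $\kappa$ with $2B\kappa^{-1/3}\le r$. Then $m(r)\le\max\{\kappa,Z_\kappa+C\}$. For the lower bound fix a large $\kappa$. If $Z\ge Z_\kappa$, then $m(\frac12B\kappa^{-1/3})\ge\kappa\ge1$. If $Z\le Z_\kappa$, then H\"older's inequality gives $m(b)\ge N-Cb^{6/5}\ge\frac12$ for small $b$.
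\end{proof}

\section{Proof of Theorem~\ref{th:unique}}\label{sec:unique}

\begin{lem}\label{lem:PF}
In the setting of Lemma~\ref{lem:EL} the following holds.
\begin{itemize}
\item[a)] If $0\le T\in\cH$, $T\ne0$ and $\cL T=0$, then $\ker T=\{0\}$ and $\rho_{T^2}>0$ a.e.
\item[b)] $\cL\ge0$ and $A\ge0$.
\item[c)] $\ker\cL=\R\Phi$.
\end{itemize}
\end{lem}

\begin{proof}
a) Write $T=\sum\lambda_ku_k\otimes\bar u_k$ with $\lambda_k>0$. The operator $F=W\circ T$ is Hilbert--Schmidt, and $\sk u{Fu}=2\sum\lambda_kD(u\bar u_k)\ge0$ for $u\in L^2$. From $AT+TA=F$ we obtain Duhamel's formula
\[
T=e^{-tA}Te^{-tA}+\int_0^te^{-sA}Fe^{-sA}\,ds,\qquad t>0.
\]
Both terms on the right are nonnegative. So $Tu=0$ implies $Te^{-tA}u=0$ and $\sk u{Fu}=0$, and the latter means $u\bar u_k=0$ for all $k$.

Hence $\ker T=L^2(\Sigma)$ with $\Sigma=\{\rho_{T^2}=0\}$, and this space is invariant under $e^{-tA}$. Therefore $\one_\Sigma$ commutes with $A$ and maps the form domain $H^1(\R^3)$ into itself. It follows that $\one_\Sigma\in H^1_{loc}$, so $\one_\Sigma$ is constant. Since $T\ne0$, the set $\Sigma$ is null.

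b) For large $s$ the operator $\mathcal S=s(\cL+s)^{-1}$ is self-adjoint, preserves the cone, and fixes $\Phi$. If $0\le T\le C\Phi$, then $0\le\mathcal S^jT\le C\Phi$, so $\|\mathcal S^jT\|_2$ is bounded in $j$. Thus $T$ has no spectral component for $\mathcal S$ in $(1,\infty)$. By a) such $T$ span a dense subspace. Hence $\mathcal S\le1$, that is, $\cL\ge0$. Testing with $u\otimes\bar u$ gives $A\ge0$.

c) If $\cL T=0$, then $0=q(T_+)+q(T_-)-2q(T_+,T_-)$ is a sum of three nonnegative terms. So $T_\pm\in\ker\cL$. Since $T_+T_-=0$, a) shows that one of them vanishes. Thus every element of $\ker\cL$ is semidefinite. As $\Phi$ is injective, a semidefinite operator orthogonal to $\Phi$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:unique}]
Let $\mu$ be a subgradient of $E$ at $N$. Lemmas~\ref{lem:EL} and \ref{lem:PF}~a) give $\ker\ga=\{0\}$ and $\rho_\ga>0$ a.e. For any density matrix $\ga'$ with trace $N$, expanding $D$ around $\rho_\ga$ and using $q(\Phi)=0$ yields
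\[
\cE(\ga')-\cE(\ga)=\tfrac12q\big(\ga'^{1/2}\big)+\Tr Y(1-\ga')+D(\rho_{\ga'}-\rho_\ga).
\]
All three terms are nonnegative. If $\ga'$ is a minimizer, then $\ga'^{1/2}\in\ker\cL=\R\Phi$, and so $\ga'=\ga$.

If $\mu'$ is another subgradient, with multiplier $Y'$, then $(\mu-\mu')\Phi=Y-Y'$ has finite rank. Since $\Phi$ is injective, $\mu=\mu'$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

From now on $V=Z/|x|$ with $Z\ge1$. Let $\ga$ minimize $\cE-\mu\Tr$, and assume
\[
\nu:=-\mu-\tfrac18\ge0,\qquad Q:=\Tr\ga-Z\ge0.
\]
We keep the notation of Lemma~\ref{lem:EL}, write $\rho=\rho_\ga$, and put $e(r)=\Tr(1-\one_r)Y$. Then
\[
\cL T=\big(\cL_0+2\nu-\vp(x)-\vp(y)\big)T+YT+TY.
\]
By uniqueness $\rho$ is radial. Newton's theorem gives
\[
\vp(x)=-\frac Q{|x|}+\int_{|y|>|x|}\Big(\frac1{|x|}-\frac1{|y|}\Big)\rho(y)\,dy,
\]
and therefore
\begin{equation}\label{eq:Newton}
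-\frac Q{|x|}+\frac{m(2|x|)}{2|x|}\le\vp(x)\le\frac{m(|x|)}{|x|}.
\end{equation}
All constants below are independent of $Z$ and $\ga$.

\begin{lem}\label{lem:ext}
If $\chi$ is real, bounded, Lipschitz and zero near the origin, then
\begin{equation}\label{eq:ext}
\tfrac14\|\nabla_x(\chi\Phi)\|_2^2+\Tr\chi Y\chi+|\mu|\int\chi^2\rho
\le\int\Big(\tfrac12|\nabla\chi|^2+(1+\vp)\chi^2\Big)\rho.
\end{equation}
In particular $|\mu|\le C$, $e(r)\le C_r$ for $r>0$, and $e(r)\le Cm(r/2)$ for $r\ge1$.
\end{lem}

\begin{proof}
We test $\cL\Phi=0$ with $\chi^2\Phi$ and take real parts. The term $\Phi A$ contributes $\Tr\chi\Phi A\Phi\chi\ge0$. Since $Y\Phi^2=Y$, the term $A\Phi$ contributes
\[
\tfrac12\|\nabla_x(\chi\Phi)\|_2^2-\tfrac12\int|\nabla\chi|^2\rho-\int(\vp+\mu)\chi^2\rho+\Tr\chi Y\chi.
\]
For the exchange term we use $W\le-\frac14\Delta_x+1$. This proves \eqref{eq:ext}. The consequences follow from \eqref{eq:Newton} and Lemma~\ref{lem:FNV}; for the bound on $\mu$ take $\chi=1$ on $\{|x|\ge b\}$.
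\end{proof}

Our aim is to show that the following hypothesis leads to a contradiction.
\begin{itemize}
\item[(H)] There is a sequence of charges $Z_n\ge1$ and of minimizers $\ga_n$ as above with $\nu_n+Q_n\to0$.
\end{itemize}
We assume (H) in Lemmas~\ref{lem:decay}--\ref{lem:near} and mostly omit the index $n$. We choose $R=R_n\to\infty$ such that $\nu+Q\le R^{-3}$.

Fix a function $0\le g_0\in C_c^\infty(\{1<|x|<2\})$ with $g_0\ne0$, and set
\[
K_r(x,y)=g_0(x/r)\,\psi(x-y)\,g_0(y/r),\qquad r\ge1.
\]
Then $K_r$ is nonnegative both as an operator and as a function. Moreover $\|K_r\|\le C$ and $cr^3\le\|K_r\|_2^2\le Cr^3$.

\begin{lem}\label{lem:decay}
For $1\le r\le R$ we have
\begin{equation}\label{eq:decay}
q(K_r)\le Cr,\qquad m(r)+e(r)\le C/r.
\end{equation}
If $\La\ge1$, $1\le r\le\La R$ and $|x|\ge r/\La$, then
\begin{equation}\label{eq:phi}
-\La^2R^{-2}\le r^2\vp(x)\le C_\La.
\end{equation}
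\end{lem}

\begin{proof}
The function $\psi(x-y)$ is a positive solution of $\cL_0\psi=0$. Hence
\[
q_0(K_r)=\tfrac12\iint\psi(x-y)^2\,\big|\nabla_{x,y}\big(g_0(x/r)g_0(y/r)\big)\big|^2\le Cr.
\]
Also $\|Y^{1/2}K_r\|_2^2\le e(r)\|K_r\|^2\le C$. Lemma~\ref{lem:PF}~b) and \eqref{eq:Newton} now yield
\[
0\le q(K_r)\le Cr+\Big(2\nu+\frac{2Q}r-\frac{m(4r)}{2r}\Big)\|K_r\|_2^2.
\]
For $1\le r\le R$ this gives $q(K_r)\le Cr$ and $m(4r)\le C/r$. The remaining claims follow from Lemmas~\ref{lem:FNV} and \ref{lem:ext} and from \eqref{eq:Newton}.
\end{proof}

Next we define the comparison operator. Let $\eta(x)=\eta_0e^{-|x|^2}$. By the Sobolev inequality we can fix $\eta_0>0$ so small that $|\nabla(\eta v)|_2\le|\nabla v|_2$ for all $v\in H^1$. By duality $D(\eta f)\le D(f)$. Therefore, with
\[
G(x,y)=\frac{\eta(x)\eta(y)}{|x-y|},
\]
both $G$ and $W-G$ are positive definite. For $u\in C_c^\infty(\R^3)$ we also have $|\int\bar uf|^2\le C|\nabla(u/\eta)|_2^2\,D(\eta f)$. Hence
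\begin{equation}\label{eq:Gu}
C_uG-u\otimes\bar u\quad\text{is positive definite for some }C_u>0.
\end{equation}
We set
\[
\cL'T=\cL T+YT+TY+G\circ T
\]
and denote its form by $q'$. Then $\cL'\ge\cL\ge0$, and Lemma~\ref{lem:cone} applies to $\cL'$ with $A+Y$ and $J=W-G$.

\begin{lem}\label{lem:Omega}
There exist $0\le\Om\in\cH$, $0<\sigma\le CR^{-7/4}$ and $1\le r_*\le CR$ such that
\begin{equation}\label{eq:Omega}
(\cL'+R^{-2})\Om=\sigma K_R,\qquad\|\Om\|_2\le CR^{7/4}.
\end{equation}
The function $M(r):=\|\one_r\Om\one_r\|_2$ satisfies
\begin{equation}\label{eq:M}
M(r)\le r^{7/4}\quad\text{for all }r\ge1,\qquad M(r_*)=r_*^{7/4}.
\end{equation}
Moreover both terms in $\delta:=2\Tr Y\Om+\sk\Phi{G\circ\Om}$ are nonnegative, and
\begin{equation}\label{eq:delta}
\delta\le CR^{-3/4}.
\end{equation}
\end{lem}

\begin{proof}
Let $\Om_0=(\cL'+R^{-2})^{-1}K_R$. Then $\Om_0\ge0$ by Lemma~\ref{lem:cone}~c), and $\|\Om_0\|_2\le CR^{7/2}$. Lemma~\ref{lem:decay} implies $q'(K_R)\le CR$. By the Cauchy--Schwarz inequality
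\[
\sk{K_R}{\Om_0}\ge\frac{\|K_R\|_2^4}{q'(K_R)+R^{-2}\|K_R\|_2^2}\ge cR^5,
\]
so $\|\one_{2R}\Om_0\one_{2R}\|_2\ge cR^{7/2}$.

The continuous function $r\mapsto r^{-7/4}\|\one_r\Om_0\one_r\|_2$ tends to zero at infinity. It attains its maximum over $[1,\infty)$ at some $r_*$. Call this maximum $1/\sigma$; it is at least $cR^{7/4}$. Then $\Om=\sigma\Om_0$ satisfies \eqref{eq:Omega} and \eqref{eq:M}. From $r_*^{7/4}\le\|\Om\|_2$ we get $r_*\le CR$.

Finally we test \eqref{eq:Omega} with $\Phi$. Since $\cL\Phi=0$ and $Y\Phi+\Phi Y=2Y$,
\[
\delta+R^{-2}\sk\Phi\Om=\sigma\sk\Phi{K_R}\le\sigma\,m(R)^{1/2}\|K_R\|_2\le CR^{-3/4}.
\]
All terms on the left are nonnegative, by Lemma~\ref{lem:cone}~a).
\end{proof}

Let $0\le\zeta\le1$ be Lipschitz and $T=\zeta\Om\zeta$. Testing \eqref{eq:Omega} with $\zeta T\zeta$ gives the localization formula
\begin{equation}\label{eq:IMS}
\begin{aligned}
&q(T)-2\|Y^{1/2}T\|_2^2+\iint G|T|^2+R^{-2}\|T\|_2^2\\
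&\qquad=\big\||\nabla\zeta|\,\Om\zeta\big\|_2^2+\sigma\sk{\zeta T\zeta}{K_R}-4\operatorname{Re}\Tr(T\zeta Y\Om\zeta).
\end{aligned}
\end{equation}
Note that $q(T)-2\|Y^{1/2}T\|_2^2$ is the local part of the form $q$.

\begin{lem}\label{lem:ann}
Let $\La\ge1$ and $1\le r\le\La R$. Suppose that $|\nabla\zeta|\le\La/r$ and that $\zeta=0$ for $|x|\le r/\La$. Suppose also that $\zeta=0$ for $|x|\ge\La r$, or that $r\ge R/\La$. Then $T=\zeta\Om\zeta$ satisfies
\[
q_0(T)\le C_\La r^{3/2},\qquad\|T\|\le C_\La r^{3/4},\qquad
\|\zeta Y\Om\zeta\|_1\le C_\La\delta^{1/2}r^{3/8}.
\]
\end{lem}

\begin{proof}
Constants may depend on $\La$. By \eqref{eq:M} or \eqref{eq:Omega}, the $L^2$-norm of $\Om$ on $\operatorname{supp}\zeta\times\operatorname{supp}\zeta$ is at most $Cr^{7/4}$. By \eqref{eq:phi}, the left side of \eqref{eq:IMS} is therefore at least $q_0(T)-Cr^{3/2}$. The first two terms on the right are at most $Cr^{3/2}$ and $CR^{-1/4}r^{7/4}\le Cr^{3/2}$.

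For the third term we use \eqref{eq:CS} and $e(1/\La)\le C$:
\[
\|\zeta Y\Om\zeta\|_1\le\|\zeta Y^{1/2}\|_2\,\|Y^{1/2}\Om\zeta\|_2\le C\delta^{1/2}\|T\|^{1/2}.
\]
Together with Lemma~\ref{lem:free} we obtain
\[
q_0(T)\le Cr^{3/2}+C\delta^{1/2}\|T\|^{3/2}\le Cr^{3/2}+Cq_0(T)^{3/4}.
\]
This gives the first estimate, and the other two follow.
\end{proof}

We now show that $r_*$ can neither escape to infinity nor stay bounded. Blowing up at the scale where a weighted norm is maximal is a familiar device in elliptic regularity theory; compare \cite{Si}.

\begin{lem}\label{lem:far}
There is no subsequence along which $r_*\to\infty$.
\end{lem}

\begin{proof}
Suppose that $r:=r_*\to\infty$. We may assume $r^2/R^2\to\lambda\in[0,\infty)$. Define
\[
\widetilde\Om(\xi,z)=r^{-1/4}\,\Om(r\xi+z/2,\,r\xi-z/2).
\]
This rescaling multiplies squared $L^2$-norms by $r^{-7/2}$. For an annulus $\cA=\{\alpha\le|\xi|<\beta\}$ with $\alpha>0$, let $\chi_\cA$ be the indicator function of the set of $(\xi,z)$ such that both points $\xi\pm z/(2r)$ lie in $\cA$.
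\medskip

\noindent{\it Step 1: The limit.}\\
We apply Lemma~\ref{lem:ann} with a compactly supported $\zeta$ equal to $1$ on $r\cA$, and decompose $T=w_T\psi+T^\perp$ as in Lemma~\ref{lem:free}. The rescaled $T^\perp$ has squared norm $O(r^{-2})$. The functions $r^{-1/4}w_T(r\,\cdot)$ are bounded in $H^1$ and supported in a fixed ball. Also $\chi_\cA\to\one_\cA(\xi)$ a.e. By Rellich's theorem and a diagonal argument there is $w\in H^1_{loc}(\R^3\setminus\{0\})$ such that, along a subsequence,
\begin{equation}\label{eq:conv}
\chi_\cA\widetilde\Om\to\one_\cA(\xi)\,w(\xi)\psi(z)\quad\text{in }L^2(\R^6),\text{ for every }\cA.
\end{equation}
From \eqref{eq:M} we obtain
\begin{equation}\label{eq:wsmall}
\int_{|\xi|<s}|w|^2\le s^{7/2}\quad\text{for all }s>0.
\end{equation}
For $\cA=\{\frac12\le|\xi|<1\}$, the seminorm property stated after \eqref{eq:CS} gives
\[
\|\one_{r\cA}\Om\one_{r\cA}\|_2^{1/2}\ge M(r)^{1/2}-M(r/2)^{1/2}\ge(1-2^{-7/8})\,r^{7/8}.
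\]
Hence $w\ne0$.

For real $g\in C_c^\infty(\R^3\setminus\{0\})$ the operator $T_g$ with kernel $g(x/r)\psi(x-y)g(y/r)$ is nonnegative. So $0\le r^{-13/4}\sk{T_g}\Om\to\int g^2w$, and therefore $w\ge0$.
\medskip

\noindent{\it Step 2: The limit is a supersolution.}\\
Let $0\le g\in C_c^\infty(\R^3\setminus\{0\})$. Let $0\le\kappa\in C_c^\infty(\R^3)$ be radial and equal to $1$ near $0$. If the support of $\kappa$ is small, then
\[
\Theta(x,y)=g\Big(\frac{x+y}{2r}\Big)\,\psi(x-y)\,\kappa\Big(\frac{x-y}r\Big)
\]
is supported in $r\cA\times r\cA$ for a fixed annulus $\cA$. We test \eqref{eq:Omega} with $\Theta$, multiply by $r^{-5/4}$, and examine the terms one by one.

Up to an error that is exponentially small in $L^2$, the function $\cL_0\Theta$ is obtained from $\Theta$ by replacing $g$ with $-\frac14r^{-2}\Delta g$. Thus \eqref{eq:conv} gives
\[
r^{-5/4}\sk{(\cL_0+2\nu+R^{-2})\Theta}\Om\to\int\big(-\tfrac14\Delta g+\lambda g\big)w.
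\]
By \eqref{eq:phi}, the function $r^2\vp$ is bounded on $r\cA$ and its negative part tends to zero uniformly. Using \eqref{eq:conv} we may replace $\widetilde\Om$ by the nonnegative function $w\psi$ in the potential term. This shows
\[
\liminf\,r^{-5/4}\iint\big(\vp(x)+\vp(y)\big)\Theta\,\Om\ge0.
\]
The term containing $G$ is exponentially small. The Schur test gives $\|\Theta\|\le C$. So by Lemma~\ref{lem:ann} the terms containing $Y$ are bounded by
\[
Cr^{-5/4}\|\Theta\|\,\|\zeta Y\Om\zeta\|_1\le C\delta^{1/2}r^{-7/8}\to0.
\]
Finally $\sk\Theta{K_R}\ge0$, because both kernels are nonnegative functions.

Altogether $-\Delta w+4\lambda w\ge0$ in $\R^3\setminus\{0\}$. Now \eqref{eq:wsmall} and Lemma~\ref{lem:Liou} give $w=0$, which contradicts Step~1.
\end{proof}

\begin{lem}\label{lem:near}
There is no subsequence along which $r_*$ is bounded.
\end{lem}

\begin{proof}
Suppose that $r_*\le r_0$, and put $U=(\R^3\setminus\{0\})^2$. By Lemmas~\ref{lem:ann} and \ref{lem:free}, $\Om$ is bounded in $H^1_{loc}(U)$. By Lemma~\ref{lem:FNV}, $\Phi$ is bounded in $L^2_{loc}(U)$. Using also \eqref{eq:phi}, we may assume that
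\[
\Om\to\Om_\infty\ \text{ and }\ \Phi\rightharpoonup\Phi_\infty\ \text{ in }L^2_{loc}(U),\qquad
\vp\overset{*}{\rightharpoonup}\vp_\infty\ \text{ in }L^\infty_{loc}(\R^3\setminus\{0\}).
\]

\noindent{\it Step 1: $\Phi_\infty\ne0$.}\\
By Lemma~\ref{lem:FNV} and \eqref{eq:decay} there is a fixed real $\chi\in C_c^\infty(\R^3\setminus\{0\})$ with $\int\chi^2\rho\ge\frac14$ for large $n$. Let $v_j$ be the normalized Dirichlet eigenfunctions of a ball containing $\operatorname{supp}\chi$, with eigenvalues $\lambda_j\to\infty$. Then
\[
\sum_j\sk{\chi v_j}{\ga\chi v_j}\ge\tfrac14,\qquad
\sum_j\lambda_j\sk{\chi v_j}{\ga\chi v_j}=\|\nabla_x(\chi\Phi)\|_2^2\le C,
\]
the second by \eqref{eq:ext}. Since $\ga\le\Phi$, there is a fixed $j_0$ with $\sum_{j\le j_0}\sk{\chi v_j}{\Phi\chi v_j}\ge\frac18$. This inequality passes to the limit.
\medskip

\noindent{\it Step 2: $\Om_\infty=0$.}\\
Let $u\in C_c^\infty(\R^3\setminus\{0\})$. By \eqref{eq:Gu}, Lemma~\ref{lem:cone}~a) and \eqref{eq:delta},
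\[
0\le\iint\overline{\Phi(x,y)}\,\Om(x,y)\,u(x)\overline{u(y)}\,dx\,dy\le C_u\delta\to0.
\]
Passing to the limit and polarizing, we find $\overline{\Phi_\infty}\,\Om_\infty=0$ a.e. By Step~1, $\Om_\infty$ vanishes on a set of positive measure.

Now we test \eqref{eq:Omega} with functions in $C_c^\infty(U)$. The terms containing $Y$ tend to zero by the last estimate of Lemma~\ref{lem:ann}, and the source vanishes for large $R$. Hence
\[
\big(\cL_0-\vp_\infty(x)-\vp_\infty(y)+G\big)\Om_\infty=0\quad\text{in }U.
\]
On the connected open set $U\setminus\{x=y\}$ this is a Schr\"odinger equation with a locally bounded real potential. An $H^1_{loc}$ solution of such an equation that vanishes on a set of positive measure has a zero of infinite order \cite{dFG}, and therefore vanishes identically \cite{JK}. Thus $\Om_\infty=0$.
\medskip

\noindent{\it Step 3: No mass is hidden in the core.}\\
Let $0\le\zeta\le1$ be smooth, equal to $1$ for $|x|\le r_0$ and to $0$ for $|x|\ge2r_0$. Put $T=\zeta\Om\zeta$. Then $\|T\|\le\|T\|_2\le C$ by \eqref{eq:M}. We claim that
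\begin{equation}\label{eq:claim}
\|Y^{1/2}\omega\,\Om^{1/2}\|_2\to0\quad\text{for }\omega\in\{1,\zeta,\zeta^2\}.
\end{equation}
For $\omega=1$ this follows from \eqref{eq:delta}. It remains to prove the same statement with $1-\omega$ in place of $\omega$, and this function vanishes for $|x|\le1$.

Let $l$ be the largest integer with $2^l\le R$. Set $S_k=\{2^k\le|x|<2^{k+1}\}$ for $0\le k<l$, and $S_l=\{|x|\ge2^l\}$. Then
\[
\|Y^{1/2}(1-\omega)\Om^{1/2}\|_2\le\sum_{k=0}^le(2^k)^{1/2}\,\|\one_{S_k}\Om\one_{S_k}\|^{1/2}.
\]
By \eqref{eq:decay} and Lemma~\ref{lem:ann}, the $k$-th term is at most $C2^{-k/2}2^{3k/8}=C2^{-k/8}$. For fixed $k$ it tends to zero by Step~2. Dominated convergence proves \eqref{eq:claim}.

From \eqref{eq:claim} and \eqref{eq:CS} we get $\|Y^{1/2}\omega\Om\zeta\|_2\to0$ for the three choices of $\omega$. Hence $\|Y^{1/2}T\|_2\to0$ and
\[
|\Tr(T\zeta Y\Om\zeta)|\le\|Y^{1/2}\zeta^2\Om\zeta\|_2\,\|Y^{1/2}\Om\zeta\|_2\to0.
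\]
By \eqref{eq:CS} and Step~2,
\[
\big\||\nabla\zeta|\,\Om\zeta\big\|_2^2\le\big\||\nabla\zeta|\,\Om\,|\nabla\zeta|\big\|_2\,\|T\|_2\to0.
\]
The source term in \eqref{eq:IMS} vanishes once $R>2r_0$. Since $q(T)\ge0$, formula \eqref{eq:IMS} now gives $\iint G|T|^2\to0$.

The function $G$ is bounded below by a positive constant on $\{|x|,|y|\le r_0\}$, so $M(r_0)\to0$. This is impossible, because $M(r_0)\ge M(r_*)\ge1$ by \eqref{eq:M}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Lemmas~\ref{lem:far} and \ref{lem:near} show that (H) is false. So there is a universal $\eps\in(0,1)$ with the following property.
\begin{itemize}
\item[($*$)] If $Z\ge1$ and $-\frac18-\eps\le\mu\le-\frac18$, then $\cE-\mu\Tr$ has no minimizer with trace in $[Z,Z+\eps]$.
\end{itemize}
For $N\le Z$ a minimizer of \eqref{eq:min} exists by (F3). Let $Z<N\le Z+\eps$, let $\ga$ be a minimizer in (F2), and put $N'=\Tr\ga$.

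Suppose that $N'<N$. Then $\hE(N')=\hE(N)$. Since $\hE$ is convex and nonincreasing, it is equal to its infimum on $[N',\infty)$. Hence $\cE+\frac18\Tr$ has a minimizer with trace $\max\{N',Z\}$, namely $\ga$ if $N'\ge Z$, and the neutral minimizer from (F3) otherwise. This contradicts ($*$). Thus $N'=N$, and $\ga$ solves \eqref{eq:min}. Together with the bound $N_c\le Z+C$ from \cite{FNV}, this proves a).

Let $Z\le N\le Z+\eps$. The minimizer of \eqref{eq:min} also minimizes $\cE-\mu(N)\Tr$, and $\mu(N)\le-\frac18$ by (F2). So ($*$) gives $\mu(N)<-\frac18-\eps$, and Lemma~\ref{lem:ext} gives $\mu(N)\ge-C$. By convexity $\mu(N)\le\mu(Z)$ for $N\le Z$. This proves b), with $c=\eps$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Theorem~\ref{th:main} we have $-C\le\hE'\le-\eps$ on $[Z,Z+\eps]$. Since $\hE$ is convex and nonincreasing,
\[
\hE(Z-1)-\hE(Z)\ge-\hE'(Z)\ge\eps
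\]
and
\[
\eps^2\le\hE(Z)-\hE(Z+\eps)\le\hE(Z)-\hE(Z+1)\le-\hE'(Z)\le C.\qedhere
\]
\end{proof}

\end{document}
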